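\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\hP}{\widehat\Psi}

\title{A short proof of the likelihood theory for\\ panel data models with interactive effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bai and Li (2014) obtained the convergence rates, the asymptotic representation and the limiting distribution of the maximum likelihood estimator in a panel model whose regressors and errors share unobserved factors. This paper gives a short, self-contained proof of these results, with the same remainder. The slope is moved into the idiosyncratic covariance matrix, where its likelihood equation becomes a weighted least squares equation. The equation for the loadings is solved by an exact matrix identity, and the remainder is controlled by expanding one bilinear form. The estimated variances may lie on the boundary of their range. Two counterexamples show that the original hypotheses, on cross-sectional dependence and on the parameter space, cannot be taken in their widest sense.
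\end{abstract}

\section{Introduction}

We are concerned with the panel model
\begin{equation}\label{model}
\begin{aligned}
y_{it}&=\alpha_i+x_{it}\beta+\lambda_i'f_t+e_{it},\\
x_{it}'&=\mu_{ix}+\gamma_{ix}'f_t+v_{it},
\end{aligned}
\qquad i=1,\dots,N,\quad t=1,\dots,T.
\end{equation}
Here $x_{it}$ is a row of $K$ regressors, $f_t$ is a vector of $r$ unobserved factors, $\lambda_i$ and $\gamma_{ix}$ are loadings, and $e_{it}$ and $v_{it}$ are idiosyncratic errors whose variances depend on $i$. The same factors enter both equations, so the regressors are correlated with the composite error of the first.

The slope $\beta$ can be estimated by augmenting the regression with cross-sectional averages \cite{pesaran}, or by least squares over the slope, loadings and factors \cite{bai09}. Bai and Li \cite{BL14} instead maximize a Gaussian pseudo-likelihood for both equations. Their main result is that the maximum likelihood estimator (MLE) of $\beta$ equals a linear term, up to a remainder of order
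\[
T^{-3/2}+N^{-1/2}T^{-1}+N^{-1}T^{-1/2}.
\]
No term of order $1/N$ or $1/T$ appears, so there is no incidental parameters bias.

Their proof is given in a separate supplement, and we know of no other. It builds on \cite{BL12}, where consistency of the loadings is first established by an argument tied to the identification restrictions, and the first order conditions are then expanded parameter by parameter. For pure factor models, Barigozzi \cite{barigozzi} found a simpler route to the distribution of the loadings, through principal components and infeasible least squares. That route carries errors of order $1/N$. It also bypasses the estimated variances, which enter the equation for $\beta$ as weights. It therefore does not yield the remainder above.

Our proof rests on three observations. First, in the reduced form of \eqref{model} the loadings are free, and $\beta$ appears only in the idiosyncratic covariance blocks. Its likelihood equation is then an exact weighted least squares equation. Second, the likelihood equation for the loadings can be solved in the form
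\[
A=(\tG+EY)(I_r+Y'EY)^{-1/2},
\]
where $A$ holds the fitted reduced-form loadings, $\tG$ is the infeasible least squares estimator, $E$ is a noise matrix, and $Y$ has norm $O_p(N^{-1/2})$. This holds however poorly the variances are estimated. The rates follow at once, with no preliminary consistency proof for the loadings or variances, and no use of the restrictions that fix the rotation. Third, the effect of the estimated loadings on $\hat\beta$ is governed by bilinear forms in $E$ whose two arguments are nearly nonrandom. Expanding such a form gives exactly the three orders in the remainder.

Several ingredients are borrowed. Reading slopes from the covariance structure of the reduced form is the basis of the two-step estimator of Li, Cui and Lu \cite{LCL}. The simplification of the likelihood equations in the first paragraph of the proof of Lemma \ref{solve} is classical \cite{LM}. Comparing the likelihood at the estimate with that at the truth is also the starting point of \cite{BL12,DGR}, and $\tG$ is the benchmark used in \cite{barigozzi}. The identity for $A$ is a version of the Nystr\"om formula for low-rank matrices \cite{WS}. For least squares estimation, Moon and Weidner \cite{MW} use a matrix perturbation series to a similar end. What we add is the combination of these ideas into a complete proof that needs only elementary moment calculations.

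Two hypotheses of \cite{BL14} need care. The errors there are only said to be uncorrelated over $i$. We show that the results for $\beta$ are false in that generality, and we use a fourth-moment condition that is weaker than independence over $i$. Also, the MLE there is defined on a bounded set and is then taken to solve the first order conditions. We cover every such estimator, and show that the rate for the loadings can fail if the bound is allowed to bind.

All norms are Frobenius norms. If $X$ is stacked from blocks $X_1,\dots,X_N$, or is block diagonal with these blocks, then $\|X\|_N=(N^{-1}\sum_i\|X_i\|^2)^{1/2}$. A dot denotes deviation from the time average. The constant $C_0$ is fixed, while the positive constants $c$ and $C$ may change from line to line. Limits are taken as $N,T\to\infty$, at arbitrary relative rates unless stated otherwise.

Section \ref{sec:model} states the assumptions and results. Section \ref{sec:scope} discusses the two hypotheses just mentioned, and Section \ref{sec:concl} concludes. Appendix \ref{app:main} contains the entire proof of the results of Section \ref{sec:model}. Appendix \ref{app:scope} treats Section \ref{sec:scope} and is not needed for that proof.

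\section{A common shock model}\label{sec:model}

The numbers $K$ and $r$ are fixed and known. Put $z_{it}=(y_{it},x_{it})'$, $\varepsilon_{it}=(e_{it},v_{it}')'$ and $\Gamma_i=(\lambda_i,\gamma_{ix})'$, the last being $(K+1)\times r$. Stacking over $i$ gives a system of $n=N(K+1)$ equations,
\begin{equation}\label{stack}
(I_N\otimes B)z_t=\mu+\Gamma f_t+\varepsilon_t,
\qquad B=\begin{pmatrix}1&-\beta'\\0&I_K\end{pmatrix}.
\end{equation}

\subsection{Assumptions}

\begin{ass}\label{A}
The factors are nonrandom, and $M_{ff}=T^{-1}\sum_t\dot f_t\dot f_t'$ has a positive definite limit.
\end{ass}

\begin{ass}\label{B}
\begin{itemize}
\item[]
\item[(B.1)] The $\varepsilon_t$ are independent over $t$, with mean zero and covariance $\Psi=\diag(\Psi_1,\dots,\Psi_N)$, where $\Psi_i=\diag(\sigma_i^2,\Sigma_{ix})$.
\item[(B.2)] The arrays $\{e_{it}\}$ and $\{v_{it}\}$ are independent of each other.
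\item[(B.3)] $\E(a'\varepsilon_t)^4\le C_0\|a\|^4$ for every nonrandom $a\in\mathbb R^n$.
\end{itemize}
\end{ass}

\begin{remark}
Condition (B.3) holds when the errors are independent over $i$ with bounded fourth moments, as assumed in \cite{BL12}. It also allows dependence, such as a common random volatility with bounded fourth moment. The wording of \cite{BL14} amounts to (B.3) for coordinate vectors $a$ only. That is enough for our proof of the rates for $\hG$ and $\hP$. It is not enough for the results on $\hat\beta$; see Proposition \ref{uncorr}.
\end{remark}

Let $\mathcal S$ be the convex set of symmetric matrices $\diag(s,X)$, with $s$ scalar and $X$ of size $K\times K$, whose eigenvalues lie in $[C_0^{-1},C_0]$.

\begin{ass}\label{C}
For all $i$, $\|\Gamma_i\|\le C_0$ and $\Psi_i\in\mathcal S$. The matrix $Q_N=N^{-1}\Gamma'\Psi^{-1}\Gamma$ has a positive definite limit $Q$.
\end{ass}

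\begin{ass}\label{D}
Each $\Psi_i$ is estimated in $\mathcal S$. The slope is estimated in a fixed compact set $\mathcal B$ that contains the true value in its interior.
\end{ass}

\subsection{Identification restrictions}

By Assumption \ref{A}, the mean and scale of the factors can be absorbed into $\mu$ and $\Gamma$. As in \cite{BL14}, we normalize
\begin{equation}\label{norm}
\sum_t f_t=0,\qquad M_{ff}=I_r,
\end{equation}
and Assumption \ref{C} refers to the normalized loadings. An orthogonal rotation remains free. It matters only for the rate of $\hG$, and it is fixed by the following condition.
\begin{itemize}
\item[(IB)] $Q_N$ is diagonal, and the diagonal entries of its limit $Q$ are strictly decreasing. The estimator is rotated so that $\hG'\hP^{-1}\hG$ is diagonal with nonincreasing entries. Its columns have the same signs as those of $\Gamma$, meaning that $\hG'\Psi^{-1}\Gamma$ has a nonnegative diagonal.
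\end{itemize}
The sign convention is unavoidable, since the likelihood does not see column signs; compare \cite[Section 5]{BL12}.

\subsection{Estimation}

For $\theta=(\beta,\Gamma,\Psi)$, let
\begin{equation}\label{lik}
\ell(\theta)=\ln\det\Sigma_{zz}+\tr\bigl[(I_N\otimes B)M_{zz}(I_N\otimes B')\Sigma_{zz}^{-1}\bigr],
\end{equation}
where $\Sigma_{zz}=\Gamma\Gamma'+\Psi$ and $M_{zz}=T^{-1}\sum_t\dot z_t\dot z_t'$. This is $-2N$ times the objective function of \cite{BL14}. Let $\Theta=\mathcal B\times\mathbb R^{n\times r}\times\mathcal S^N$, and denote the true parameter by $\theta^*$. From now on, $\beta$, $\Gamma$ and $\Psi$ without hats are the true values. We call $\hat\theta=(\hat\beta,\hG,\hP)\in\Theta$ an MLE if the following hold with probability tending to one.
\begin{itemize}
\item[(M1)] $\ell(\hat\theta)\le\ell(\theta^*)$.
\item[(M2)] At $\hat\theta$, the derivative of $\ell$ in the loadings vanishes. So does the derivative in the slope, if $\hat\beta$ is interior to $\mathcal B$. The directional derivative is nonnegative when any $\hP_i$ moves toward another point of $\mathcal S$.
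\end{itemize}
The estimator analyzed in \cite{BL14} satisfies (M1) because it optimizes over a set containing $\theta^*$, and (M2) by the first order conditions (2.5)--(2.8) of that paper. Any minimizer of $\ell$ over $\Theta$ also qualifies, with no assumption that the variances are interior. Such a minimizer exists because $\ell$ tends to infinity with the norm of the loadings.

\subsection{Asymptotic properties of the MLE}

The next three statements are Theorems 2.1 and 2.2 and Corollary 2.1 of \cite{BL14}. In the rate for $\hat\beta$ we write $T^{-3/2}$ in place of their $T^{-1}$, since the representation gives this.

\begin{theorem}[Convergence rate]\label{rate}
Let $\hat\theta$ be an MLE. Under Assumptions \ref{A}--\ref{D} and (IB),
\begin{gather*}
\hat\beta-\beta=O_p(N^{-1/2}T^{-1/2})+O_p(T^{-3/2}),\\
\frac1N\sum_{i=1}^N\|\hP_i^{-1}\|\,\|\hG_i-\Gamma_i\|^2=O_p(T^{-1}),\qquad
\frac1N\sum_{i=1}^N\|\hP_i-\Psi_i\|^2=O_p(T^{-1}).
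\end{gather*}
Without (IB), the same holds with $\hG U$ in place of $\hG$, for some orthogonal matrix $U$.
\end{theorem}

Define
\[
\Omega=\frac1N\sum_{i=1}^N\sigma_i^{-2}\Sigma_{ix},\qquad
\zeta=\frac1{NT}\sum_{i=1}^N\sum_{t=1}^T\sigma_i^{-2}e_{it}v_{it}.
\]

\begin{theorem}[Asymptotic representation]\label{repr}
Let $\hat\theta$ be an MLE. Under Assumptions \ref{A}--\ref{D},
\[
\hat\beta-\beta=\Omega^{-1}\zeta+O_p(T^{-3/2})+O_p(N^{-1}T^{-1/2})+O_p(N^{-1/2}T^{-1}).
\]
\end{theorem}

\begin{corollary}[Limiting distribution]\label{clt}
If in addition $\sqrt N/T\to0$ and $\Omega\to\overline\Omega$, then
\[
\sqrt{NT}(\hat\beta-\beta)\xrightarrow{d}N(0,\overline\Omega^{-1}).
\]
\end{corollary}

\begin{remark}\label{alt}
The alternative expressions in \cite[Remark 2.5 and Corollary 2.1]{BL14} also hold. Let $F=(f_1,\dots,f_T)'$, and let $\M$ be the projection onto the orthogonal complement of the columns of $(1_T,F)$. Let $X_k=(x_{itk})$ and $e=(e_{it})$ be $N\times T$. Put $\Sigma_{ee}=\diag(\sigma_i^2)$ and $\ddot M=\Sigma_{ee}^{-1/2}(I_N-P)\Sigma_{ee}^{-1/2}$, where $P$ projects onto the columns of $\Sigma_{ee}^{-1/2}(\lambda_1,\dots,\lambda_N)'$. Then Theorem \ref{repr} remains true with $\Omega_{kl}$ and $\zeta_k$ replaced by
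\[
\frac1{NT}\tr(\ddot MX_k\M X_l')\quad\text{and}\quad\frac1{NT}\tr(\ddot MX_k\M e'),
\]
and the first of these equals $\Omega_{kl}+o_p(1)$.
\end{remark}

\section{Cross-sectional dependence and bounded loadings}\label{sec:scope}

We first show that zero correlation over $i$ cannot replace (B.3). Rare common shocks can cancel, in the population covariance, a correlation that is present in nearly every sample.

\begin{proposition}[Uncorrelated errors]\label{uncorr}
There is a triangular array with $K=r=1$ and $T=\lceil N^{3/2}\rceil$ that satisfies Assumptions \ref{A}, \ref{C}, \ref{D}, (B.1) and (B.2), whose errors are i.i.d.\ over $t$ with uniformly bounded fourth moments, and for which every MLE satisfies
\[
N(\hat\beta-\beta)\xrightarrow{p}1/4.
\]
\end{proposition}

In this example $\zeta$, $(NT)^{-1/2}$, $T^{-1}$ and the remainder in Theorem \ref{repr} are all of smaller order than $1/N$. The rate, the representation and the limiting distribution stated in \cite{BL14} therefore all fail.

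We next consider bounds on the loadings. In the regime of Corollary \ref{clt} they are harmless, and (M2) can be proved. Outside that regime, (M2) cannot simply be dropped.

\begin{proposition}[Bounded loadings]\label{bounded}
\begin{itemize}
\item[]
\item[(a)] Let Assumptions \ref{A}--\ref{D} hold and $\sqrt N/T\to0$. Suppose $\Theta_1\subset\Theta$ contains every point of $\Theta$ whose loading blocks are all within a fixed distance $c>0$ of the true ones. Then any minimizer of $\ell$ over $\Theta_1$ is an MLE.
\item[(b)] Let $K=r=1$ and $\Gamma_i=(1,1)'$, with independent standard normal errors. Let $\Theta_1$ be the subset of $\Theta$ on which all loading blocks have norm at most $C_1$, where $C_1>\sqrt2$. If $N$ grows fast enough with $T$, any minimizer of $\ell$ over $\Theta_1$ satisfies $\|\hG\|_N\xrightarrow{p}0$.
\end{itemize}
\end{proposition}

\section{Conclusion}\label{sec:concl}

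The likelihood theory of the common shock model follows from one comparison of likelihood values, an exact solution of the likelihood equations, and one bilinear bound. The argument gives the full remainder of \cite{BL14} at all relative rates of $N$ and $T$. We have not treated the extensions in Sections 3 and 4 of that paper, where some loadings are known. Nor do we make any claim about $\hat\beta$ when a bound on the loadings binds, a case excluded by the first order conditions of \cite{BL14}.

\appendix

\section{Proofs for Section \ref{sec:model}}\label{app:main}

For an $n\times n$ matrix $G$, we write $G_i$ for its $i$th diagonal block. The parts of this block are $G_i^{yy}$ (scalar), $G_i^{xy}$ ($K\times1$) and $G_i^{xx}$ ($K\times K$). We work on events whose probability tends to one without further mention. Put $w_i=\sigma_i^{-2}$, $\hat w_i=\hat\sigma_i^{-2}$ and
\[
\delta=N^{-1/2}+T^{-1/2},\qquad
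\eta=T^{-1/2}\delta^2=N^{-1}T^{-1/2}+2N^{-1/2}T^{-1}+T^{-3/2}.
\]

\subsection{Moment bounds}

With $\varepsilon=(\varepsilon_1,\dots,\varepsilon_T)$, and $F$ and $\M$ as in Remark \ref{alt}, define
\[
\xi=\varepsilon F/T,\qquad \tG=\Gamma+\xi,\qquad W=\varepsilon\M\varepsilon'/T-\Psi .
\]
Regress the left side of \eqref{stack} on $(1,f_t')$. By \eqref{norm}, the decomposition into fitted values and residuals gives
\begin{equation}\label{S}
S:=(I_N\otimes B)M_{zz}(I_N\otimes B')=\tG\tG'+\Psi+W .
\end{equation}

\begin{lemma}\label{mom}
\begin{itemize}
\item[]
\item[(a)] $N^{-1}\sum_i\|\xi_i\|^4=O_p(T^{-2})$, $N^{-1}\sum_i\|W_i\|^2=O_p(T^{-1})$ and $\|W\|=O_p(N/\sqrt T)$. In particular, $\|\xi\|_N=O_p(T^{-1/2})$.
\item[(b)] If $X$ and $Z$ are nonrandom $n\times r$ matrices of norm $O(\sqrt N)$, then $\|WX\|$ and $\|Z'WX\|$ are $O_p(N/\sqrt T)$.
\item[(c)] If the scalars $h_{it}$ are functions of $e$, then $\E\|\sum_{i,t}h_{it}v_{it}\|^2\le C\sum_{i,t}\E h_{it}^2$. In particular, $\zeta=O_p((NT)^{-1/2})$.
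\end{itemize}
\end{lemma}

\begin{proof}
Independent centered variables $\omega_t$ with $\E\omega_t^4\le C_0$ satisfy $\E(\sum_tk_t\omega_t)^4\le3C_0(\sum_tk_t^2)^2$ for any constants $k_t$. Hence, for a unit vector $a$, both $a'\xi$ and $a'\bar\varepsilon$ have fourth moments $O(T^{-2})$, where $\bar\varepsilon=T^{-1}\sum_t\varepsilon_t$. Since
\[
W=\frac1T\sum_t(\varepsilon_t\varepsilon_t'-\Psi)-\bar\varepsilon\bar\varepsilon'-\xi\xi',
\]
(B.3) and the Cauchy--Schwarz inequality give
\begin{equation}\label{aWa}
\E(a_1'Wa_2)^2\le C\|a_1\|^2\|a_2\|^2/T
\end{equation}
for nonrandom $a_1,a_2$. Summing over coordinate vectors proves (a). Using also the columns of $X$ and $Z$ proves (b). For (c), condition on $e$; the $v_{it}$ remain centered and uncorrelated over $(i,t)$.
\end{proof}

\subsection{The reduced form}

Put $b=\hat\beta-\beta$ and
\[
J=B\widehat B^{-1}=\begin{pmatrix}1&b'\\0&I_K\end{pmatrix},\qquad
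A_i=J\hG_i,\qquad \Phi_i=J\hP_iJ'.
\]
Stack the $A_i$ into $A$, and let $\Phi=\diag(\Phi_1,\dots,\Phi_N)$ and $\Sigma=AA'+\Phi$. Since $\det J=1$,
\[
\ell(\hat\theta)=\ln\det\Sigma+\tr(S\Sigma^{-1}).
\]
By Assumption \ref{D}, the eigenvalues of $\Phi$ lie in $[c,C]$. The Woodbury formula reads
\begin{equation}\label{wood}
\Sigma^{-1}=\Phi^{-1}-VV',\qquad V=\Phi^{-1}A(I_r+A'\Phi^{-1}A)^{-1/2}.
\end{equation}
Here $\|V\|\le C$, because $V$ has $r$ columns and $VV'\preceq\Phi^{-1}$.

\begin{lemma}\label{compare}
We have $b=o_p(1)$. The matrix
\[
Y=V(\tG'V)^{-1}=\Phi^{-1}A(\tG'\Phi^{-1}A)^{-1}
\]
is well defined, and $\|Y\|=O_p(N^{-1/2})$.
\end{lemma}

\begin{proof}
By Lemma \ref{mom}(a), $\tr(\Phi^{-1}W)$ and $\tr[V'(\Psi+W)V]$ are $o_p(N)$. So \eqref{S} and \eqref{wood} give
\[
\ell(\hat\theta)=\ln\det\Sigma+\tr(\Phi^{-1}\Psi)+\tr(\tG'\Sigma^{-1}\tG)+o_p(N).
\]
The same formula holds at $\theta^*$, with $\Gamma\Gamma'+\Psi$ and $\Psi$ in place of $\Sigma$ and $\Phi$. There the first term is $\ln\det\Psi+O(\ln N)$, the second is $n$, and the third is at most $2r+C\|\xi\|^2$. Hence $\ell(\theta^*)=\ln\det\Psi+n+o_p(N)$.

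At $\hat\theta$, we have $\det\Sigma\ge\det\Phi=\det\hP$ and
\[
\tr(\Phi^{-1}\Psi)=\tr(\hP^{-1}\Psi)+\sum_i\hat w_i\,b'\Sigma_{ix}b.
\]
Also $\ln\det\hP+\tr(\hP^{-1}\Psi)\ge\ln\det\Psi+n$, because $x-\ln x\ge1$. Thus (M1) implies
\[
cN\|b\|^2+\tr(\tG'\Sigma^{-1}\tG)\le o_p(N).
\]
Both terms on the left are nonnegative. So $b=o_p(1)$ and, by \eqref{wood} and Assumption \ref{C},
\[
(\tG'V)(\tG'V)'=\tG'\Phi^{-1}\tG-o_p(N)\succeq cNI_r .
\]
This and $\|V\|\le C$ bound $Y$.
\end{proof}

\subsection{Solution of the likelihood equations}

Define
\[
E=W+\Psi-\Phi,\qquad R_i=S_i-A_iA_i',\qquad \rho_i=(1,-b')R_i(1,-b')'.
\]
Let $\Pi(s)$ be the point of $[C_0^{-1},C_0]$ nearest to $s$.

\begin{lemma}\label{solve}
The MLE satisfies
\begin{gather}
\widehat\Omega b=\frac1N\sum_i\hat w_iR_i^{xy},\qquad\text{where }\ \widehat\Omega=\frac1N\sum_i\hat w_iR_i^{xx},\label{wls}\\
\hat\sigma_i^2=\Pi(\rho_i),\qquad \|\widehat\Sigma_{ix}-\Sigma_{ix}\|\le C\|R_i^{xx}-\Sigma_{ix}\|.\label{var}
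\end{gather}
Moreover $Y'EY=o_p(1)$, and there is an orthogonal matrix $U$ such that
\begin{equation}\label{nys}
AU=(\tG+EY)(I_r+Y'EY)^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The differential of $\ell$ is $\tr[\Sigma^{-1}(\Sigma-S)\Sigma^{-1}\,d\Sigma]$. By (M2) the gradient in $A$ vanishes, so $(S-\Sigma)\Sigma^{-1}A=0$. Since $\Sigma^{-1}A$ and $V$ have the same column space,
\begin{equation}\label{foc}
(S-\Sigma)V=0.
\end{equation}
By \eqref{wood}, it follows that $\Sigma^{-1}(\Sigma-S)\Sigma^{-1}=\Phi^{-1}(\Sigma-S)\Phi^{-1}$. The whole differential at $\hat\theta$ therefore reduces to $\sum_i\tr[\Phi_i^{-1}(\Phi_i-R_i)\Phi_i^{-1}\,d\Phi_i]$.

With the $R_i$ held fixed, this is also the differential of
\[
\sum_i\bigl\{\ln\det\Phi_i+\tr(\Phi_i^{-1}R_i)\bigr\}
=\sum_i\Bigl\{\ln\hat\sigma_i^2+\frac{\rho_i}{\hat\sigma_i^2}+\ln\det\widehat\Sigma_{ix}+\tr(\widehat\Sigma_{ix}^{-1}R_i^{xx})\Bigr\}.
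\]
By Lemma \ref{compare}, $\hat\beta$ is interior, so the derivative in $b$ vanishes. This is \eqref{wls}. For $\hat\sigma_i^2$, (M2) says that $(\hat\sigma_i^2-\rho_i)(s-\hat\sigma_i^2)\ge0$ for all $s\in[C_0^{-1},C_0]$, which means $\hat\sigma_i^2=\Pi(\rho_i)$. Moving $\widehat\Sigma_{ix}$ toward $\Sigma_{ix}$ gives
\[
\langle\widehat\Sigma_{ix}-R_i^{xx},\,\Sigma_{ix}-\widehat\Sigma_{ix}\rangle\ge0,
\qquad\text{where }\ \langle G,H\rangle=\tr(\widehat\Sigma_{ix}^{-1}G\widehat\Sigma_{ix}^{-1}H).
\]
By the Cauchy--Schwarz inequality, $\widehat\Sigma_{ix}$ is at least as close to $\Sigma_{ix}$ as $R_i^{xx}$ is, in the norm of this inner product. That norm is uniformly equivalent to the Frobenius norm, which proves \eqref{var}.

Finally, $S-\Sigma=\tG\tG'-AA'+E$ and $\tG'Y=I_r$. So \eqref{foc} gives the first equation below, and multiplying it by $Y'$ gives the second:
\[
A(A'Y)=\tG+EY,\qquad (A'Y)'(A'Y)=I_r+Y'EY .
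\]
Since $\|E\|\le\|W\|+C\sqrt N=o_p(N)$, Lemma \ref{compare} gives $Y'EY=o_p(1)$. The polar decomposition $A'Y=U(I_r+Y'EY)^{1/2}$ now yields \eqref{nys}.
\end{proof}

From here on we write $A$ for $AU$, so that $A_i=J\hG_iU$. This does not change $\Sigma$, $R_i$ or $Y$. By \eqref{nys} and \eqref{S},
\begin{gather}
\Delta:=A-\tG=EY+(\tG+EY)H,\qquad H=(I_r+Y'EY)^{-1/2}-I_r,\label{Delta}\\
R_i=\Psi_i+W_i-D_i,\qquad D_i=\Delta_iA_i'+\tG_i\Delta_i'.\label{R}
\end{gather}
Here $\|H\|\le C\|Y'EY\|\le C\|Y\|\,\|EY\|$ and $\|\tG+EY\|=O_p(\sqrt N)$. Hence
\begin{equation}\label{DEY}
\|\Delta\|_N=O_p(1)\,\|EY\|_N .
\end{equation}
Also $\|D_i\|\le2\|\tG_i\|\|\Delta_i\|+\|\Delta_i\|^2\le C\|\Delta_i\|+2\|\Delta_i\|^2+\|\xi_i\|^2$. Considering $\|\Delta_i\|\le1$ and $\|\Delta_i\|>1$ separately, we get
\begin{equation}\label{minD}
\min\{1,\|D_i\|\}\le C\|\Delta_i\|+\|\xi_i\|^2 .
\end{equation}

\subsection{Convergence rates}\label{app:rates}

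Let $d=\|\Phi-\Psi\|_N$ and $\tau=T^{-1/2}+N^{-1/2}d$. Since $d\le C$, we have $\tau\to0$. By Lemma \ref{mom}(a), $\|E\|=O_p(N\tau)$. So \eqref{DEY} and Lemma \ref{compare} give $\|\Delta\|_N=O_p(\tau)$. By \eqref{R} and the Cauchy--Schwarz inequality,
\[
\frac1N\sum_i\|R_i-\Psi_i\|=O_p(\tau).
\]
The weights $\hat w_i$ lie in $[C_0^{-1},C_0]$, and $\Psi_i^{xy}=0$. Hence $\widehat\Omega\succeq cI_K$, and \eqref{wls} gives $b=O_p(\tau)$. Next, \eqref{var}, \eqref{R} and the boundedness of $\mathcal S$ give
\[
\|\hP_i-\Psi_i\|\le C\min\{1,\ \|b\|^2+\|W_i\|+\|D_i\|\}.
\]
By \eqref{minD} and Lemma \ref{mom}(a), it follows that $\|\hP-\Psi\|_N=O_p(\tau)$. Therefore
\[
d\le C(\|b\|+\|\hP-\Psi\|_N)=O_p(T^{-1/2})+O_p(N^{-1/2})\,d .
\]
The last term can be absorbed into the left side. We conclude that
\begin{equation}\label{rates}
d,\quad\|b\|,\quad\|\Delta\|_N,\quad\|\hP-\Psi\|_N,\quad\|\widehat\Omega-\Omega\|\quad\text{are all }O_p(T^{-1/2}).
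\end{equation}
Since $\hG_iU=J^{-1}A_i$,
\begin{equation}\label{Gi}
\|\hG_iU-\Gamma_i\|\le C(\|b\|+\|\Delta_i\|+\|\xi_i\|),
\end{equation}
and so $\|\hG U-\Gamma\|_N=O_p(T^{-1/2})$.

Now impose (IB), and put $\widehat Q=N^{-1}\hG'\hP^{-1}\hG$. Then $U'\widehat QU=Q_N+O_p(T^{-1/2})$. Both $\widehat Q$ and $Q_N$ are diagonal and ordered, so Weyl's inequality gives $\widehat Q=Q_N+O_p(T^{-1/2})$. Thus $Q_NU-UQ_N=O_p(T^{-1/2})$. The diagonal entries of $Q_N$ are separated, so $U=\diag(\pm1)+O_p(T^{-1/2})$. The signs are positive because $N^{-1}\hG'\Psi^{-1}\Gamma=UQ_N+o_p(1)$.

This proves Theorem \ref{rate}, except for the rate of $\hat\beta$. That rate will follow from Theorem \ref{repr} and Lemma \ref{mom}(c). So far we have used only part (a) of Lemma \ref{mom}, which needs (B.3) for coordinate vectors only.

\subsection{Asymptotic representation}\label{app:repr}

Call a random $n\times r$ matrix $X$ \emph{regular} if $\|X-X^0\|_N=O_p(T^{-1/2})$ for some nonrandom $X^0$ with $\max_i\|X_i^0\|\le C$. By \eqref{rates}, $\tG$ and $A$ are regular.

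Regularity is preserved under multiplication by a block diagonal matrix $G$ with uniformly bounded blocks, provided $\|G-G^0\|_N=O_p(T^{-1/2})$ for a nonrandom $G^0$ of the same kind. Indeed, $GX-G^0X^0=G(X-X^0)+(G-G^0)X^0$. Thus $\Phi^{-1}A$ is regular, and $N^{-1}\tG'\Phi^{-1}A=Q_N+O_p(T^{-1/2})$. It follows that $NY$ is regular, with nonrandom part $\Psi^{-1}\Gamma Q_N^{-1}$.

\begin{lemma}\label{bil}
If $X$ and $Z$ are regular, then
\begin{equation}\label{bilE}
N^{-1}\|EX\|_N=O_p(T^{-1/2}\delta),\qquad N^{-2}Z'EX=O_p(\eta).
\end{equation}
Consequently, $\|\Delta\|_N=O_p(T^{-1/2}\delta)$ and $N^{-1}Z'\Delta=O_p(\eta)$.
\end{lemma}

\begin{proof}
The three quantities $\|E\|$, $\|EX^0\|$ and $\|Z^{0\prime}EX^0\|$ are all $O_p(N/\sqrt T)$, and so is $\|EZ^0\|$. For the part $W$ of $E$, this is Lemma \ref{mom}(a),(b). For the part $\Psi-\Phi$, use
\[
\|(\Psi-\Phi)X^0\|\le C\|\Psi-\Phi\|=O_p(\sqrt{N/T}),\qquad \|Z^0\|\le C\sqrt N.
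\]
The norms of $X-X^0$ and $Z-Z^0$ are $O_p(\sqrt{N/T})$. Expanding around $X^0$ and $Z^0$ gives
\[
\|EX\|=O_p\Bigl(\frac N{\sqrt T}\bigl(1+\sqrt{N/T}\bigr)\Bigr),\qquad
\|Z'EX\|=O_p\Bigl(\frac N{\sqrt T}\bigl(1+\sqrt{N/T}\bigr)^2\Bigr).
\]
Since $1+\sqrt{N/T}=\sqrt N\delta$, this is \eqref{bilE}.

Taking $X=NY$ gives $\|EY\|_N=O_p(T^{-1/2}\delta)$ and $N^{-1}Z'EY=O_p(\eta)$. Taking also $Z=NY$ gives $H=O_p(\eta)$. Now apply \eqref{DEY} and \eqref{Delta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{repr}]
Define the infeasible weights $\tilde w_i=1/\Pi(\sigma_i^2+W_i^{yy})$, which are functions of $e$ alone. By \eqref{wls} and \eqref{R},
\begin{equation}\label{three}
\widehat\Omega b=\frac1N\sum_i\tilde w_iW_i^{xy}
+\frac1N\sum_i(\hat w_i-\tilde w_i)W_i^{xy}
-\frac1N\sum_i\hat w_iD_i^{xy}.
\end{equation}

\emph{The third term.} Fix $k\le K$. Let $G$ be block diagonal, where the only nonzero entry of $G_i$ is $\hat w_i$, in the row of $y$ and the column of the $k$th regressor. By \eqref{R}, the $k$th entry of $N^{-1}\sum_i\hat w_iD_i^{xy}$ is
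\begin{equation}\label{Z}
\frac1N\sum_i\tr(G_iD_i)=\frac1N\tr(Z'\Delta),\qquad Z=G'A+G\tG .
\end{equation}
The matrix $Z$ is regular, so this is $O_p(\eta)$ by Lemma \ref{bil}.

\emph{The second term.} The map $1/\Pi$ is bounded and Lipschitz. By \eqref{var} and \eqref{R},
\[
|\hat w_i-\tilde w_i|\le C\min\{1,\ \|b\|^2+\|b\|\,\|W_i\|+\|D_i\|\}.
\]
By \eqref{minD}, \eqref{rates} and Lemmas \ref{mom}(a) and \ref{bil}, $\|\hat w-\tilde w\|_N=O_p(T^{-1/2}\delta)$. The Cauchy--Schwarz inequality bounds the second term by $O_p(T^{-1}\delta)=O_p(\eta)$.

\emph{The first term.} Let $e_i=(e_{i1},\dots,e_{iT})'$. The first term differs from $\zeta$ by $(NT)^{-1}\sum_{i,t}h_{it}v_{it}$, where
\[
(h_{i1},\dots,h_{iT})'=(\tilde w_i-w_i)\M e_i-w_i(I_T-\M)e_i .
\]
We have $|\tilde w_i-w_i|\le C\min\{1,|W_i^{yy}|\}$ and $\|\M e_i\|^2=T(\sigma_i^2+W_i^{yy})$. So the first vector on the right has squared norm at most $CT(W_i^{yy})^2$, whose mean is bounded by \eqref{aWa}. The second has mean squared norm $(r+1)w_i$. By Lemma \ref{mom}(c), the difference is $O_p(N^{-1/2}T^{-1})=O_p(\eta)$.

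Thus $\widehat\Omega b=\zeta+O_p(\eta)$. Since $\widehat\Omega^{-1}=\Omega^{-1}+O_p(T^{-1/2})$ and $\zeta=O_p((NT)^{-1/2})$, we obtain $b=\Omega^{-1}\zeta+O_p(\eta)$.
\end{proof}

\subsection{Limiting distribution}

\begin{proof}[Proof of Corollary \ref{clt}]
We have $\sqrt{NT}\,\eta=\sqrt N\delta^2\to0$. Also $\sqrt{NT}\,\zeta=T^{-1/2}\sum_t\chi_t$, where $\chi_t=N^{-1/2}\sum_iw_ie_{it}v_{it}$. The $\chi_t$ are independent, with mean zero and covariance $\Omega$. Conditioning on $e$ and using (B.3) gives
\[
\E\|\chi_t\|^4\le C\,\E\Bigl(\frac1N\sum_ie_{it}^2\Bigr)^2\le C.
\]
Lyapunov's central limit theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Remark \ref{alt}]
The matrix $\M$ removes the intercepts and factors from $X_k$, so $T^{-1}X_k\M X_l'$ is a submatrix of $\Psi+W$. The matrix $\Sigma_{ee}^{-1}-\ddot M$ has rank at most $r$ and bounded norm. By Lemma \ref{mom}(a),
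\[
(NT)^{-1}\tr(\ddot MX_k\M X_l')=\Omega_{kl}+O_p(T^{-1/2}+N^{-1}).
\]
Next, $(NT)^{-1}\tr(\ddot MX_k\M e')-\zeta_k=(NT)^{-1}\sum_{i,t}h_{it}v_{itk}$, where now
\[
(h_{it})=(\ddot M-\Sigma_{ee}^{-1})e\M-\Sigma_{ee}^{-1}e(I_T-\M).
\]
This matrix has mean squared norm $O(T+N)$, so the difference is $O_p(\eta)$ by Lemma \ref{mom}(c). Finally, $(T^{-1/2}+N^{-1})(NT)^{-1/2}=O(\eta)$.
\end{proof}

\section{Proofs for Section \ref{sec:scope}}\label{app:scope}

\begin{proof}[Proof of Proposition \ref{uncorr}]
Take $\Gamma_i=(1,1)'$ and any factors satisfying \eqref{norm}. Let $u_{it}$ and $v_{it}$ be standard normal. Let $s_t=\pm\sqrt N$ with probability $1/(2N^2)$ each, and $s_t=0$ otherwise. All these variables are independent. Put
\[
e_{it}=u_{it}-\frac1N\sum_ju_{jt}+s_t .
\]
Since $\E s_t^2=1/N$ and $\E s_t^4=1$, we have $\Psi=I_{2N}$, and the fourth moments are bounded. Hence \eqref{rates} holds, $NY$ is regular with nonrandom part $1_{2N}/2$, and the matrix $Z$ in \eqref{Z} is regular with nonrandom part $1_{2N}$.

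As $T/N^2\to0$, all the $s_t$ vanish with probability tending to one. On that event the errors coincide with Gaussian errors of covariance $I_{2N}-N^{-1}\iota\iota'$, where $\iota$ is the indicator vector of the $y$ rows. The proof of Lemma \ref{mom}(a),(b) does not use block diagonality, so it applies to these Gaussian errors. Thus $W+N^{-1}\iota\iota'$ obeys the bounds of that lemma, and $E+N^{-1}\iota\iota'$ obeys \eqref{bilE}.

Here $\eta=o(1/N)$, $\iota'Y\xrightarrow{p}1/2$ and $N^{-1}\iota'Z\xrightarrow{p}1$. Up to terms $o_p(1/N)$, we therefore have
\[
Y'EY=-\frac1{4N},\qquad H=\frac1{8N},\qquad \frac1NZ'EY=-\frac1{2N}.
\]
Since $N^{-1}Z'(\tG+EY)\xrightarrow{p}2$, \eqref{Delta} gives $N^{-1}Z'\Delta=-1/(4N)+o_p(1/N)$.

The first two terms of \eqref{three} add up to $N^{-1}\sum_iW_i^{xy}+O_p(T^{-1})$, by \eqref{rates}. By Lemma \ref{mom}(c), this is $O_p((NT)^{-1/2}+T^{-1})=o_p(1/N)$. As $\widehat\Omega\xrightarrow{p}1$, we conclude that $Nb\xrightarrow{p}1/4$.
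\end{proof}

\begin{proof}[Proof of Proposition \ref{bounded}]
(a) Take a minimizer over $\Theta$. It remains one when $\hG$ is replaced by $\hG U$. By Lemmas \ref{bil} and \ref{mom}(a),
\[
\|\Delta\|=O_p(T^{-1/2}+\sqrt N/T),\qquad \max_i\|\xi_i\|^4=O_p(N/T^2).
\]
So \eqref{Gi} gives $\max_i\|\hG_iU-\Gamma_i\|=o_p(1)$. With probability tending to one, this minimizer lies in $\Theta_1$, and then every minimizer over $\Theta_1$ also minimizes over $\Theta$.

(b) Let $x_i=(x_{i1},\dots,x_{iT})'$. Apart from their intercepts, these vectors are i.i.d.\ with full support in $\mathbb R^T$. We can therefore choose $N=N(T)$ so large that, with probability tending to one,
\begin{equation}\label{cover}
\max_i|x_i'h|\ge T\|h\|\quad\text{for every }h\perp1_T .
\end{equation}
Put $\widehat S=(I_N\otimes\widehat B)M_{zz}(I_N\otimes\widehat B')$, $\widehat\Sigma=\hG\hG'+\hP$ and $g=\widehat\Sigma^{-1}\hG$. The Kuhn--Tucker conditions for the loadings are
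\[
\widehat\Sigma^{-1}(\widehat S-\widehat\Sigma)g=L\hG,\qquad L=\diag(m_iI_2),
\]
where $m_i\ge0$, and $m_i=0$ unless $\|\hG_i\|=C_1$. With $m=C_1^2\sum_im_i$, they imply
\begin{equation}\label{kkt}
g'\widehat Sg=\hG'g+m,\qquad \widehat Sg=(1+m)\hG+\hP L\hG .
\end{equation}

Fix $\epsilon>0$ and consider the event $\|\hG\|_N\ge\epsilon$. On it, $q=\hG'\hP^{-1}\hG\ge cN$ and $g=\hP^{-1}\hG/(1+q)$. So $\hG'g\ge1/2$ for large $N$, and $\|g\|^2\le C/N$. Since $\tr\widehat S=O_p(N)$, the first equation in \eqref{kkt} gives $g'\widehat Sg\ge1/2$ and $m=O_p(1)$. By the second, the largest entry of $\widehat Sg$ in absolute value is $O_p(1)$.

However, the entry of $\widehat Sg$ belonging to $x_i$ is $x_i'h/T$, where $h_t=g'(I_N\otimes\widehat B)\dot z_t$. Here $h\perp1_T$ and $\|h\|^2=Tg'\widehat Sg\ge T/2$. By \eqref{cover}, some entry has absolute value at least $\sqrt{T/2}$. The probability of the event must therefore tend to zero.
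\end{proof}

\end{document}
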